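\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hei}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\title[Rotation sets with empty interior]{On the rotation sets with
  empty interior of continuous maps of $\T^2$}
\author{Claude}
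\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that if the rotation set of a continuous map of the
  $2$-torus homotopic to the identity has empty interior, then it is a
  union of line segments with a common endpoint. Since every compact
  set of this form can be realized, this solves the realization
  problem for rotation sets with empty interior of torus maps. We also
  show that the free ends of these segments are rotation vectors of
  ergodic measures.
\end{abstract}

\maketitle

\section{Introduction}

An orientation preserving circle homeomorphism has a single rotation
number. For a continuous circle map of degree one, different orbits
may turn at different speeds, and these speeds fill a compact interval
\cite{NPT83,Ito81}. Every compact interval appears in this way, so in
dimension one the possible rotation sets are known both with and
without invertibility.

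Misiurewicz and Ziemian \cite{MZ89} extended this invariant to
continuous maps of tori. Let $f$ be a continuous map of
$\T^2=\R^2/\Z^2$ which is homotopic to the identity, and let
$F\colon\R^2\to\R^2$ be a lift of $f$. The \emph{rotation set} of $F$
is
\[
  \rho(F):=\left\{\lim_{k\to\infty}\frac{F^{n_k}(z_k)-z_k}{n_k} :
    z_k\in\R^2,\ n_k\to\infty,\text{ and the limit exists}\right\}.
\]
They proved that $\rho(F)$ is always compact and connected, and that
it is convex when $f$ is a homeomorphism. The \emph{realization
  problem} asks which subsets of the plane are rotation sets.

For homeomorphisms this problem has been studied intensively.
Kwapisz realized all convex polygons with rational vertices
\cite{Kwa92} and found a rotation set which is not a polygon
\cite{Kwa95}. Further examples are due to Boyland, de Carvalho and
Hall \cite{BdCH16}. When the interior is empty, convexity leaves only
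points and segments. Deciding which segments occur is the subject of
the Franks--Misiurewicz conjecture \cite{FM90}; see \cite{LCT18} and
the recent preprint \cite{Rat26}.

Much less is known about general continuous maps. Convexity can fail
once one leaves the class of homeomorphisms of $\T^2$ (see
\cite{MZ89,LM91}), and to our knowledge no geometric property has been
found to take its place. Averaging along orbits is not in itself very
restrictive: J\"ager, Passeggi and \v{S}timac \cite{JPS16} showed that
the rotation set of a minimal subset of the torus can separate the
plane. So one may ask whether a circle, the boundary of a triangle, or
a tree with two branch points can be the rotation set of a torus map.

Our main result answers all questions of this kind. Recall that
$X\subset\R^2$ is \emph{star-shaped} with \emph{center} $b\in X$ when
it contains the segment $[b,v]$ for every $v\in X$.

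\begin{thmA}
  Let $f\colon\T^2\to\T^2$ be a continuous map homotopic to the
  identity and let $F$ be a lift of $f$. If $\rho(F)$ has empty
  interior, then it is star-shaped.

  If moreover $\rho(F)$ is not contained in a line, then its center
  $b$ is unique, and there are non-contractible simple closed curves
  $C_n\subset\T^2$ such that
  \[
    \sup\left\{\abs{\frac{F^n(z)-z}{n}-b} : z+\Z^2\in C_n\right\}\to0,
    \quad\text{as } n\to\infty.
  \]
\end{thmA}

This is a two-dimensional phenomenon. Given any closed curve
$c\colon\T^1\to\R^2$, the homeomorphism $(x,y)\mapsto(x,y+c(x))$ of
$\T^1\times\T^2$ has rotation set $\{0\}\times c(\T^1)$.

A direct construction shows that there is no further restriction,
either geometric or arithmetic. Together with Theorem A, it gives the
following classification.

\begin{thmB}
  A non-empty compact set $X\subset\R^2$ with empty interior is the
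  rotation set of a lift of a continuous map of $\T^2$ homotopic to
  the identity if and only if $X$ is star-shaped.
\end{thmB}

For instance, an arc is a rotation set if and only if it consists of
one or two segments. No Jordan curve is a rotation set, whereas the
cone over any Cantor subset of the unit circle is one.

Misiurewicz and Ziemian also showed that the extreme points of the
convex hull of $\rho(F)$ are rotation vectors of ergodic measures. An
arm of a star may end in the interior of the convex hull, and we show
that the same conclusion holds there.

\begin{thmC}
  Suppose that $\rho(F)$ has empty interior and is not contained in a
  line, and let $b$ be its center. If a ray starting at $b$ meets
  $\rho(F)$ exactly in $[b,v]$, with $v\neq b$, then $v$ is the
  rotation vector of an ergodic $f$-invariant probability measure.
\end{thmC}

The construction in Theorem B works for every compact star-shaped set.
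On the other hand, the proof of Theorem A uses the hypothesis on the
interior at several places, and we do not know whether rotation sets
with non-empty interior are always star-shaped.

\subsection{Strategy of the proof of Theorem A}

We say that two vectors \emph{see} each other when the segment between
them is contained in $\rho(F)$. In \S\ref{sec:slopes} we rescale long
pieces of orbits and show that all the mean velocities of a limit path
lie on one line. Hence, if an orbit moves for a long time with
velocity $v$ and then for a comparable time with velocity $b$, these
two vectors see each other.

In \S\ref{sec:values} we find a candidate for the center. Since
$\rho(F)$ is nowhere dense, the mean displacement after $n$ iterates
is almost constant along some non-contractible loop $C_n$. Let $b$ be
a limit of these constants.

Suppose now that some $v\in\rho(F)$ does not see $b$. A short segment
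of points with velocities close to $v$ is stretched into a long path.
This path and its next $n$ iterates have to avoid $C_n$. In
\S\ref{sec:avoid} we show that this forces the path to be almost
straight, and long pieces of $C_n$ to be parallel to it.

In \S\ref{sec:parallel} we prove that two such parallel paths cannot
drift apart transversally. Otherwise the region between them would be
spread over the whole torus, and every point would have a preimage
with each of two fixed velocities. Then $\rho(F)$ would lie on a line.
In \S\ref{sec:A} we put these facts together to produce a rectangle
inside $\rho(F)$, which is a contradiction.

\section{Preliminaries and notations}
\label{sec:prelim}

\subsection{The plane and the torus}

We write $\abs{\cdot}$ for the Euclidean norm, $N_\eta(X)$ for the
open $\eta$-neighborhood of a set $X$, and $\pi\colon\R^2\to\T^2$ for
the quotient map. Functions on $\T^2$ are identified with
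$\Z^2$-periodic functions on $\R^2$. Convergence of compact sets
always refers to the Hausdorff distance. We pass to subsequences
without changing the notation.

A \emph{path} is a continuous map defined on a compact interval, and
we use the same symbol for its image. An \emph{essential loop} is a
non-contractible simple closed curve in $\T^2$.

Besides the basic properties of the Brouwer degree, we use two
classical facts of plane topology.
\begin{enumerate}[(P1)]
\item Two paths in a closed disc or half-plane must meet if their
  endpoints lie on the boundary and are interlaced.
\item If a continuous function on a square is negative on one side and
  positive on the opposite side, then its zero set contains a
  continuum joining the other two sides.
\end{enumerate}

\subsection{Rotation sets}

From now on $f$ is a continuous map of $\T^2$ homotopic to the
identity, $F$ is a lift of $f$, and $\rho:=\rho(F)$. We fix $L\geq1$
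such that $\abs{F(z)-z}\leq L$ for every $z$, and we put
\[
  \varphi_n(z):=\frac{F^n(z)-z}{n},\quad\forall n\geq1.
\]
These functions are continuous and $\Z^2$-periodic. They satisfy
$\abs{\varphi_n}\leq L$ and $\abs{\varphi_{n+1}-\varphi_n}\leq2L/n$.
By the definition of $\rho$,
\begin{equation}
  \label{eq:near}
  \sup_z\,\dist\big(\varphi_n(z),\rho\big)\to0,
  \quad\text{as } n\to\infty.
\end{equation}
The \emph{rotation vector} of an $f$-invariant probability measure
$\mu$ is $\int\varphi_1\,d\mu$.

\begin{theorem}[Misiurewicz, Ziemian {\cite[\S2]{MZ89}}]
  \label{thm:MZ}
  The set $\rho$ is non-empty, compact and connected. Every extreme
  point $a$ of its convex hull is the rotation vector of an ergodic
  measure. In particular, $\varphi_n(z)\to a$ for some $z\in\R^2$.
\end{theorem}

As above, $u$ \emph{sees} $v$ when $[u,v]\subset\rho$. This relation
is symmetric and closed.

\subsection{Standing assumption}
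\label{sec:standing}

If $\rho$ is contained in a line, then it is a segment or a point, and
Theorem A holds. So, except in \S\ref{sec:B}, we assume that
\emph{$\rho$ has empty interior and is not contained in a line.}

By Theorem~\ref{thm:MZ} we can fix three non-collinear vectors
$a_1,a_2,a_3\in\rho$ and three points $x_1,x_2,x_3\in[0,1]^2$ such
that
\begin{equation}
  \label{eq:aj}
  \varphi_n(x_j)\to a_j,\quad\text{as } n\to\infty,
  \text{ for } j=1,2,3.
\end{equation}

\begin{lemma}
  \label{lem:Z}
  The set $Z$ of vectors that see $a_1$, $a_2$ and $a_3$ is compact
  and totally disconnected.
\end{lemma}

\begin{proof}
  Compactness is clear. If $Z$ had a non-degenerate component, it
  would contain a non-degenerate continuum $Y$ avoiding
  $a_1,a_2,a_3$. Take two points of $Y$, and some $a_j$ outside the
  line through them. The directions from $a_j$ to the points of $Y$
  fill a non-degenerate arc, and $\dist(a_j,Y)>0$. Since $a_j$ sees
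  every point of $Y$, the set $\rho$ contains a circular sector. This
  contradicts our assumption.
\end{proof}

\section{A result on slopes of Lipschitz paths}
\label{sec:slopes}

The \emph{slopes} of a map $\gamma\colon[0,\infty)\to\R^2$ are the
vectors
\[
  \sigma(s,t):=\frac{\gamma(t)-\gamma(s)}{t-s},\quad s\neq t.
\]
The following statement does not involve any dynamics.

\begin{proposition}
  \label{pro:slopes}
  If $\gamma$ is Lipschitz and its set of slopes has empty interior,
  then this set is a convex subset of a line.
\end{proposition}

\begin{proof}
  The set of slopes is connected, so it is enough to show that it lies
  on a line. We may assume that $\gamma$ is not affine.

  Let $\mathcal D\subset(0,\infty)$ be the full measure set where
  $\gamma$ is differentiable. For $s\neq t$ in $\mathcal D$, the map
  $\sigma$ is differentiable at $(s,t)$, with
  \begin{equation}
    \label{eq:partials}
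    \partial_s\sigma=\frac{\sigma(s,t)-\gamma'(s)}{t-s},\qquad
    \partial_t\sigma=\frac{\gamma'(t)-\sigma(s,t)}{t-s}.
  \end{equation}
  These two vectors are linearly dependent. Otherwise $\sigma$ would
  have local degree $\pm1$ at $(s,t)$, and its image would have
  interior. For $s\in\mathcal D$ let us put
  \[
    g_s(t):=\gamma(t)-\gamma(s)-(t-s)\gamma'(s).
  \]
  The dependence just proved says that $\det(g_s,g_s')=0$ almost
  everywhere. Hence
  \begin{equation}
    \label{eq:direction}
    g_s/\abs{g_s}\ \text{is constant on each component of }
    \{g_s\neq0\}.
  \end{equation}

  We first find an interval on which $\gamma$ is not affine and has
  all its slopes on one line. Fix $s\in\mathcal D$. By
  \eqref{eq:direction}, on each component of $\{g_s\neq0\}$ the slopes
  lie on a line, so we are done unless $\gamma$ is affine on all these
  components. In that case no component lies between two zeros of
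  $g_s$. Then the zero set of $g_s$ is connected and $\gamma$ is
  piecewise affine, with at most three pieces. The union of two
  adjacent pieces with different slopes is as required.

  Let $\ell$ be the corresponding line, and enlarge our interval to a
  maximal interval $J$ on which all slopes belong to $\ell$. Suppose
  that $J$ has an endpoint $e\in(0,\infty)$. For
  $s\in\mathcal D\cap\inter J$ we have $\gamma'(s)\in\ell$, so
  $g_s(J)$ is contained in the linear subspace parallel to $\ell$. If
  $g_s(e)\neq0$, then by \eqref{eq:direction} the map $g_s$ stays in
  that subspace on a neighborhood of $e$, against the maximality of
  $J$. Therefore $g_s(e)=0$, that is,
  \[
    \sigma(s,e)=\gamma'(s),\quad\text{for almost every } s\in J.
  \]
  The first formula in \eqref{eq:partials} only needs
  $s\in\mathcal D$. It shows that the locally Lipschitz function
  $s\mapsto\sigma(s,e)$ is constant on $\inter J$. So $\gamma$ is
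  affine on $J$, which is false. We conclude that $J=[0,\infty)$.
\end{proof}

Given points $z_k\in\R^2$ and integers $n_k\to\infty$, the maps
\[
  t\mapsto\frac{F^{\floor{tn_k}}(z_k)-z_k}{n_k},\quad t\geq0,
\]
converge along a subsequence, uniformly on compact sets, to an
$L$-Lipschitz map $\gamma$. We call $\gamma$ a \emph{limit path} of
$(z_k,n_k)$. Its slopes belong to $\rho$ by the definition of the
rotation set, so Proposition~\ref{pro:slopes} gives the following.

\begin{corollary}
  \label{cor:slopes}
  The slopes of a limit path are collinear, and any two of them see
  each other.
\end{corollary}

\section{Essential values}
\label{sec:values}

We call $b\in\R^2$ an \emph{essential value} when there are integers
$n_k\to\infty$ and essential loops $C_k$ such that
$\varphi_{n_k}(C_k)\to\{b\}$. The set $E$ of essential values is
contained in $\rho$, and it is closed by a diagonal argument.

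\subsection{Existence}

\begin{lemma}
  \label{lem:level}
  Let $g\colon\T^2\to\R$ be continuous and $\eta>0$. If
  $\{\abs g<\eta\}$ contains no essential loop, then one of the sets
  $\{g>-\eta\}$ and $\{g<\eta\}$ contains an essential loop and meets
  every essential loop.
\end{lemma}

\begin{proof}
  Choose a smooth function $g_0$ with $\abs{g_0-g}<\eta$ for which $0$
  is a regular value. Its zero set consists of finitely many disjoint
  circles, which are contractible by hypothesis. They bound closed
  discs, any two of which are disjoint or nested. The complement of
  the union of these discs is connected, contains an essential loop
  and meets every essential loop. On this complement $g_0$ has
  constant sign.
\end{proof}

Let $\varepsilon>0$. Since $\rho$ is closed and nowhere dense, there
is a square grid of mesh $\varepsilon$ with no vertex in $\rho$.
Choose $\eta\in(0,\varepsilon/4)$ such that no vertex lies in
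$N_{3\eta}(\rho)$, and color the closed squares as on a chessboard.
The $\eta$-neighborhoods of two different squares of the same color
can meet only within distance $2\eta$ of a vertex, hence outside
$N_\eta(\rho)$. So the grid has the following property.

\begin{enumerate}
\item[(G)] A connected subset of $N_\eta(\rho)$ has diameter less than
  $2\varepsilon$ if it lies in the $\eta$-neighborhood of the union of
  the squares of one color. This applies, in particular, if it lies in
  the $\eta$-neighborhood of the grid lines.
\end{enumerate}

\begin{proposition}
  \label{pro:loops}
  There are essential loops $C_n$, $n\geq1$, such that
  $\diam\varphi_n(C_n)\to0$.
\end{proposition}

\begin{proof}
  Given $\varepsilon>0$, take a grid and $\eta$ as above. Let $\psi$
  be the distance to the grid lines, taken with positive sign on the
  white squares and negative sign on the black ones. By
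  Lemma~\ref{lem:level} applied to $\psi\circ\varphi_n$, there is an
  essential loop whose image under $\varphi_n$ lies in the
  $\eta$-neighborhood of the squares of one color. For large $n$ this
  image lies in $N_\eta(\rho)$, by \eqref{eq:near}. By (G), its
  diameter is less than $2\varepsilon$.
\end{proof}

\subsection{Independence of the time scale}

A priori, the sets $\varphi_n(C_n)$ could wander as $n$ grows. The
next result will rule this out.

\begin{proposition}
  \label{pro:converge}
  If $E$ is totally disconnected, then there is $b\in\rho$ such that
  the loops of Proposition~\ref{pro:loops} satisfy
  $\varphi_n(C_n)\to\{b\}$.
\end{proposition}

\begin{proof}
  Pick $b_n\in\varphi_n(C_n)$. Every accumulation point of $(b_n)$
  belongs to $E$. Suppose there are two of them. Then we can split $E$
  into disjoint compact sets $E_0$ and $E_1$, each containing one. Put
  $4d:=\dist(E_0,E_1)$. Along some sequence of integers $n\to\infty$
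  we have $\dist(b_n,E_0)\to0$ and $\dist(b_{n+1},E_1)\to0$. Since
  $\varphi_{n+1}-\varphi_n\to0$ uniformly, along this sequence
  $\varphi_n(C_n)$ approaches $E_0$ and $\varphi_n(C_{n+1})$
  approaches $E_1$.

  Given $\varepsilon<d/2$, take a grid and $\eta$ satisfying (G). Let
  $R$ be the union of the squares that meet $N_{2d}(E_0)$. Let $\psi$
  be the distance to $\partial R$, taken with positive sign in $R$ and
  negative sign outside. Then $\psi\geq d$ on $E_0$ and $\psi\leq-d$
  on $E_1$. So, for large $n$ in our sequence,
  $g:=\psi\circ\varphi_n$ satisfies $g>\eta$ on $C_n$ and $g<-\eta$ on
  $C_{n+1}$.

  By Lemma~\ref{lem:level}, the set $\{\abs g<\eta\}$ contains an
  essential loop. Its image under $\varphi_n$ is at distance at least
  $d/2$ from $E$ and, by (G), has diameter less than $2\varepsilon$.
  Letting $\varepsilon\to0$ and $n\to\infty$, we get an essential
  value outside $E$, which is absurd.
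\end{proof}

\section{Paths avoiding an essential loop}
\label{sec:avoid}

The first lemma of this section is a variant of the plane topology
argument behind the convexity theorem of \cite[\S3]{MZ89}. There,
disjointness from integer translates comes from the injectivity of the
map. Here it comes from an essential loop.

\begin{lemma}
  \label{lem:straight}
  Let $B_k\subset\R^2$ be paths such that $\pi(B_k)$ is disjoint from
  an essential loop $C_k$. Suppose that $n_k\to\infty$ and that
  $B_k/n_k$ converges to a compact set $Y$ with empty interior. Then
  $Y$ is a segment or a point.
\end{lemma}

\begin{proof}
  If $p\in\Z^2$ is not parallel to the homology class of $C_k$, then
  \begin{equation}
    \label{eq:free}
    B_k\cap(B_k+p)=\emptyset.
  \end{equation}
  Indeed, otherwise a subpath of $B_k$ would project to a closed curve
  having non-zero intersection number with $C_k$.

  The set $Y$ is connected. Suppose it contains three non-collinear
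  points. Choose $w\notin Y$ in the interior of their triangle, and
  put $2r:=\dist(w,Y)$. There is $\theta>0$ such that, for large $k$,
  the path $B_k$ stays at distance at least $rn_k$ from $n_kw$, and a
  continuous determination of $\arg(z-n_kw)$ along $B_k$ covers an
  interval $[\tau_k,\tau_k+\pi+\theta]$.

  Fix a finite subset of $\Z^2\setminus\{0\}$ such that every arc of
  directions of length $\theta$ contains the directions of two
  non-parallel members. In this set we can choose $p$, not parallel to
  the class of $C_k$, with an argument
  $\tau\in[\tau_k,\tau_k+\theta]$. Some subpath of $B_k$ runs between
  the arguments $\tau$ and $\tau+\pi$ without leaving
  $[\tau,\tau+\pi]$. It lies in a closed half-plane bounded by the
  line $n_kw+\R p$, and its endpoints are on this line, at distance at
  least $2rn_k$ from each other. For large $k$ this distance exceeds
  $\abs p$. Then the endpoints of the subpath and those of its
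  translate by $p$ are interlaced, and (P1) contradicts
  \eqref{eq:free}.
\end{proof}

Let $(\xi,h)$ be any orthonormal linear coordinates on $\R^2$, not
necessarily related to the lattice $\Z^2$. The \emph{width} $\wid(P)$
and the \emph{height} $\hei(P)$ of a path $P$ are the lengths of the
intervals $\xi(P)$ and $h(P)$. We say that $P$ is \emph{centered} when
the midpoints of both intervals lie in $(-1,1)$. Every path has a
centered integer translate.

\begin{lemma}
  \label{lem:cross}
  Let $P,Q\subset\R^2$ be paths with $\pi(P)\cap\pi(Q)=\emptyset$. If
  $\wid(Q)\leq\wid(P)-2$, then $\hei(Q)\leq\hei(P)+2$.
\end{lemma}

\begin{proof}
  We may assume that both paths are centered. If the conclusion fails,
  then $\xi(Q)\subset\inter\xi(P)$ and $h(P)\subset\inter h(Q)$. A
  rectangle slightly larger than $\xi(Q)\times h(P)$ is then crossed
  from left to right by $P$ and from bottom to top by $Q$. This
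  contradicts (P1).
\end{proof}

\section{Relative motion of parallel paths}
\label{sec:parallel}

In this section we fix coordinates $(\xi,h)$ as above and a sequence
$n_k\to\infty$. A sequence of paths $(P_k)$ is called \emph{thin} when
$\hei(P_k)/n_k\to0$.

We shall use the following construction twice. Suppose that two
disjoint paths $P$ and $Q$ cross a strip $\{\abs\xi\leq m\}$. Each of
them contains a simple arc that lies in the strip, joins its two
boundary lines, and meets them only at its endpoints. These two arcs
and two segments of the boundary lines bound a closed disc. We call it
a \emph{quadrilateral between $P$ and $Q$}. It is contained in the
convex hull of the two arcs.

\begin{lemma}
  \label{lem:sweep}
  Let $(P_k)$ and $(Q_k)$ be thin sequences of paths of width at least
  $4Ln_k$. Then there are no numbers $c_1<c_2$ such that, for all
  large $k$,
  \[
    h\circ\varphi_{n_k}\leq c_1\ \text{on } P_k
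    \quad\text{and}\quad
    h\circ\varphi_{n_k}\geq c_2\ \text{on } Q_k.
  \]
\end{lemma}

\begin{proof}
  Suppose such numbers exist. Since $\varphi_{n_k}$ is periodic, we
  may assume that the paths are centered. They are disjoint. For large
  $k$, let $D_k$ be a quadrilateral between them in the strip
  $\{\abs\xi\leq3Ln_k/2\}$. Note that $h=o(n_k)$ uniformly on $D_k$.

  For each non-degenerate interval $I$ with rational endpoints, the
  set of numbers $c$ such that $\{\xi\in I,\ h=c\}\subset\rho$ is
  closed and nowhere dense. So, by Baire's theorem, the slice
  \[
    \rho_c:=\rho\cap\{h=c\}
  \]
  is totally disconnected for a dense set of values of $c$. Fix such a
  value $c\in(c_1,c_2)$, and let $\Delta_k$ be the closed unit disc
  centered at the point with coordinates $(\xi,h)=(0,cn_k)$. Observe
  that $\pi(\Delta_k)=\T^2$.

  Let $k$ be large and $y\in\Delta_k$. On the four sides of $D_k$,
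  taken in cyclic order, the vector $F^{n_k}(x)-y$ lies in the
  half-planes $\{h<0\}$, $\{\xi>0\}$, $\{h>0\}$ and $\{\xi<0\}$,
  respectively. Hence
  \begin{equation}
    \label{eq:degree}
    \deg\big(F^{n_k},\inter D_k,y\big)=\pm1.
  \end{equation}
  Moreover, if $x\in D_k$ and $F^{n_k}(x)\in\Delta_k$, then
  $h(\varphi_{n_k}(x))=c+o(1)$. By \eqref{eq:near}, for such points
  $x$ the distance from $\varphi_{n_k}(x)$ to $\rho_c$ tends uniformly
  to zero.

  Given $\varepsilon>0$, cover $\rho_c$ by finitely many disjoint open
  sets $U_i\subset\R^2$ of diameter less than $\varepsilon$, each
  meeting $\rho_c$. For large $k$, the disjoint open sets
  $O_i:=\inter D_k\cap\varphi_{n_k}^{-1}(U_i)$ cover
  $D_k\cap F^{-n_k}(\Delta_k)$. In particular,
  $F^{n_k}(\partial O_i)$ misses $\Delta_k$. So
  $\deg(F^{n_k},O_i,y)$ does not depend on $y\in\Delta_k$, and by
  \eqref{eq:degree} it is non-zero for some $i$. For this index we
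  have $\Delta_k\subset F^{n_k}(O_i)$.

  Letting $\varepsilon\to0$ and passing to a subsequence, we obtain
  $p\in\rho_c$ and $\varepsilon_k\to0$ such that
  \[
    f^{n_k}\big(\{x\in\T^2 :
    \abs{\varphi_{n_k}(x)-p}\leq\varepsilon_k\}\big)=\T^2,
    \quad\forall k.
  \]
  Repeating the argument with another value of $c$, and passing to a
  further subsequence, we get a second vector $p'\neq p$ with the same
  property.

  Now take one of the points $x_j$ of \eqref{eq:aj}. Choosing
  preimages twice, we find $z_k\in\R^2$ such that
  \[
    F^{2n_k}(z_k)=x_j,\qquad \varphi_{n_k}(z_k)\to p',\qquad
    \varphi_{n_k}\big(F^{n_k}(z_k)\big)\to p.
  \]
  A limit path of $(z_k,n_k)$ has $p'$, $p$ and $a_j$ among its
  slopes. By Corollary~\ref{cor:slopes}, $a_j$ lies on the line
  through $p$ and $p'$. This holds for $j=1,2,3$, contradicting the
  choice of these vectors.
\end{proof}

\begin{proposition}
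  \label{pro:parallel}
  Let $(P_k)$ and $(Q_k)$ be thin sequences of paths of width at least
  $5Ln_k$. Suppose that $\varphi_{n_k}(P_k)\to\{b\}$ and
  $\varphi_{n_k}(Q_k)\to Y$, where $h$ is constant on $Y$. Then every
  $u\in Y$ satisfies $h(u)=h(b)$ and sees $b$.
\end{proposition}

\begin{proof}
  The equality $h(u)=h(b)$ follows at once from
  Lemma~\ref{lem:sweep}.

  Suppose there is a point $w\in[u,b]\setminus\rho$, and put
  $2d:=\dist(w,\rho)$. The set $Y$ is a connected subset of $\rho$
  lying on the line $\{h=h(b)\}$, so $w$ separates $Y$ from $b$ on
  this line. Thus, for large $k$, the function
  $\xi\circ\varphi_{n_k}-\xi(w)$ is positive on one of the paths
  $P_k$, $Q_k$ and negative on the other.

  Center both paths and take a quadrilateral between them in the strip
  $\{\abs\xi\leq2Ln_k\}$. By (P2), it contains a continuum $W_k$ which
  joins the two boundary lines of the strip and on which
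  $\xi\circ\varphi_{n_k}=\xi(w)$. By \eqref{eq:near}, for large $k$ we
  have
  \[
    \abs{h\circ\varphi_{n_k}-h(b)}>d\quad\text{on } W_k.
  \]
  The same inequality holds on a small connected open neighborhood of
  $W_k$. Hence it holds on a thin sequence of paths of width at least
  $4Ln_k$. The sign of $h\circ\varphi_{n_k}-h(b)$ is constant on each
  of these paths, and along a subsequence it does not depend on $k$.
  These paths and $(P_k)$ contradict Lemma~\ref{lem:sweep}.
\end{proof}

\section{Proof of Theorem A}
\label{sec:A}

Theorem A will follow by applying the next proposition twice.

\begin{proposition}
  \label{pro:main}
  Let $v,b\in\rho$ and suppose that $v$ does not see $b$. Then there
  is an integer $K\geq1$ for which one cannot find integers
  $n_k\to\infty$, points $z_k\in\R^2$ and essential loops $C_k$
  satisfying
  \[
    \varphi_{Kn_k}(z_k)\to v\quad\text{and}\quad
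    \varphi_{n_k}(C_k)\to\{b\}.
  \]
\end{proposition}

\begin{proof}
  Choose $\delta>0$ so small that the closed disc $V$ of center $v$
  and radius $\delta$ contains no vector seeing $b$, and omits one of
  the vectors $a_j$ of \eqref{eq:aj}. Take $K$ with $K\delta\geq11L$,
  and suppose that sequences as in the statement exist.

  We may assume that $z_k\in[0,1]^2$. For large $k$, follow the
  segment from $z_k$ to $x_j$ until the first point where
  $\varphi_{Kn_k}$ reaches $\partial V$. Let $I_k$ be the resulting
  subsegment and put
  \[
    B_k:=F^{Kn_k}(I_k).
  \]
  After passing to a subsequence, $(z_k,n_k)$ defines a limit path
  $\gamma$, and $\varphi_{Kn_k}(I_k)$ converges to a continuum
  $X\subset\rho\cap V$ joining $v$ to $\partial V$. Since
  $I_k\subset[0,1]^2$, we have $B_k/n_k\to KX$.

  We claim that, for large $k$,
  \begin{equation}
    \label{eq:avoid}
    \pi\big(F^i(B_k)\big)\cap C_k=\emptyset,
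    \quad\forall i\in\{0,\ldots,n_k\}.
  \end{equation}
  Otherwise, suitable points of $I_k$ would give a limit path whose
  slope on $[0,K]$ belongs to $V$ and whose slope on $[K+s,K+s+1]$
  equals $b$, for some $s\in[0,1]$. By Corollary~\ref{cor:slopes},
  this contradicts the choice of $V$.

  By \eqref{eq:avoid} and Lemma~\ref{lem:straight}, $X$ is a segment,
  and its length is at least $\delta$. Choose the coordinates
  $(\xi,h)$ so that $h$ is constant on $X$. Then $(B_k)$ is thin, and
  $\wid(B_k)\geq10Ln_k$ for large $k$.

  By Lemma~\ref{lem:cross}, every path in $\pi^{-1}(C_k)$ of width at
  most $9Ln_k$ has height at most $\hei(B_k)+2$. The components of
  $\pi^{-1}(C_k)$ are unbounded curves. So there is a thin sequence of
  paths
  \[
    P_k\subset\pi^{-1}(C_k),\quad\text{with } \wid(P_k)=9Ln_k.
  \]

  Let $Q_k$ be a subpath of $B_k$ of width $5Ln_k$ starting at
  $F^{Kn_k}(z_k)$. For $0\leq i\leq n_k$, the path $F^i(Q_k)$ has
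  width at most $7Ln_k$. By \eqref{eq:avoid} and
  Lemma~\ref{lem:cross}, its height is at most $\hei(P_k)+2$.
  Consequently, for each $t\in[0,1]$,
  \begin{equation}
    \label{eq:heights}
    \frac1{n_k}\,h\big(F^{\floor{tn_k}}(Q_k)\big)\to
    \big\{h\big(\gamma(K+t)\big)\big\}.
  \end{equation}

  Pass to a subsequence such that $\varphi_{n_k}(Q_k)$ converges to a
  set $Y$ and $\xi(Q_k)/n_k$ converges to an interval
  $[\alpha,\alpha+5L]$. By \eqref{eq:heights} with $t=0$ and $t=1$,
  the function $h$ is constant on $Y$. The set $Y$ contains the slope
  \[
    u:=\gamma(K+1)-\gamma(K).
  \]
  By Proposition~\ref{pro:parallel}, $h(u)=h(b)$ and $u$ sees $b$. On
  the other hand, $v=\gamma(K)/K$ sees $u$, by
  Corollary~\ref{cor:slopes}. If $h(v)=h(b)$, then $v$, $u$ and $b$
  would be collinear, and $v$ would see $b$. Hence $h(v)\neq h(u)$,
  and so the continuous function
  \[
    H(t):=\frac{h\big(\gamma(K+t)\big)}{K+t},\quad t\in[0,1],
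  \]
  is not constant.

  Finally, fix $t\in[0,1]$. The map $F^{\floor{tn_k}}$ moves points by
  at most $Ln_k$. So, up to errors tending to zero, the interval
  $\xi(F^{\floor{tn_k}}(Q_k))/n_k$ contains $[\alpha+L,\alpha+4L]$.
  Every point of $F^{\floor{tn_k}}(Q_k)$ is the image of a point of
  $[0,1]^2$ under $F^{Kn_k+\floor{tn_k}}$. Together with
  \eqref{eq:heights}, this shows that $\rho$ contains the segment
  \[
    \left\{h=H(t),\quad
      \frac{\alpha+L}{K+t}\leq\xi\leq\frac{\alpha+4L}{K+t}\right\}.
  \]
  There are arbitrarily short intervals of $t$ on which $H$ is not
  constant. Over a short enough one, the union of these segments
  contains a rectangle. This is impossible, because $\rho$ has empty
  interior.
\end{proof}

We can now finish the proof of Theorem A. Let $b$ be any essential
value, with corresponding times $n_k$. By \eqref{eq:aj},
$\varphi_{Kn_k}(x_j)\to a_j$ for every $K\geq1$. So
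Proposition~\ref{pro:main} shows that $b$ sees $a_1$, $a_2$ and $a_3$.
By Lemma~\ref{lem:Z}, the set $E$ is totally disconnected. Then
Proposition~\ref{pro:converge} provides a vector $b$ and essential
loops $C_n$ such that $\varphi_n(C_n)\to\{b\}$ along the whole
sequence of positive integers.

Now let $v\in\rho$ be arbitrary, say $v=\lim\varphi_{m_k}(z_k)$ with
$m_k\to\infty$. For any $K\geq1$, the integers $n_k:=\floor{m_k/K}$
satisfy
\[
  \varphi_{Kn_k}(z_k)\to v\quad\text{and}\quad
  \varphi_{n_k}(C_{n_k})\to\{b\}.
\]
By Proposition~\ref{pro:main}, $v$ sees $b$. So $\rho$ is star-shaped
with center $b$.

If there were a second center $b'$, then $\rho$ would contain the full
triangle spanned by $b$, $b'$ and any point of $\rho$ outside the line
through them. Hence the center is unique, and Theorem A is proved.

\section{Proof of Theorem B}
\label{sec:B}

The condition is necessary by Theorem A. Conversely, let $X$ be any
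compact star-shaped set, with center $b=(\beta_1,\beta_2)$. We start
from a map with rotation vector $b$ which collapses a square, and we
insert a symbolic system in that square. Symbolic and one-dimensional
models have been used to build rotation sets in
\cite{Kwa92,Kwa95,BdCH16}. Here we must also make sure that an orbit
which leaves the square never comes back.

\subsection{The background map}

Consider the classical family of circle maps with a flat piece. Its
lifts $g_t\colon\R\to\R$ are given by $g_t(x+1)=g_t(x)+1$ and
\[
  g_t(x):=t+\max\{0,2x-1\},\quad\forall x\in[0,1].
\]
Each $g_t$ is continuous and non-decreasing. So it has a rotation
number $\tau(t)$, which depends continuously on $t$ and satisfies
$\abs{g_t^n(x)-x-n\tau(t)}\leq1$ (see \cite[Chapter 3]{ALM00}). Also,
$\tau(t+1)=\tau(t)+1$.

For $i=1,2$, let $t_i$ be the least parameter with
$\tau(t_i)=\beta_i$. The forward $g_{t_i}$-orbit of $t_i$ avoids
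$(0,1/2)+\Z$. Indeed, suppose that $g_t^n(t)\in(0,1/2)+m$ for $t=t_i$,
with $n\geq0$ and $m\in\Z$. The same then holds for every nearby $t$,
so $g_t^{n+1}(t)=t+m$ and $\tau$ is constant near $t_i$. This
contradicts the choice of $t_i$.

Put $G:=g_{t_1}\times g_{t_2}$ and $D:=[0,1/2]^2$. Then
$G^n(z)-z-nb$ is uniformly bounded, and $G$ maps $D$ to the point
$q:=(t_1,t_2)$. Define
\[
  \Lambda:=\{z\in\R^2 : G^n(z)\notin\inter D+\Z^2,\ \forall n\geq0\}.
\]
This set is $\Z^2$-invariant and $G(\Lambda)\subset\Lambda$. It
contains the lines of the grid
$(\frac12\Z\times\R)\cup(\R\times\frac12\Z)$ and the vertical line
through $q$. So for each $p\in\Z^2$ we can fix a path
$\omega_p\colon[2,3]\to\Lambda$ from $p$ to $q$.

\subsection{The symbolic system}

Let $\Omega$ be the set of sequences $(p_j)_{j\geq0}$ in $\Z^2$ for
which there is $v\in X$ such that
\begin{equation}
  \label{eq:balanced}
  \bigg\lvert\sum_{j=m}^{n-1}(p_j-v)\bigg\rvert\leq2,
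  \quad\forall n>m\geq0.
\end{equation}
This is a compact subshift over a finite alphabet, and we write $S$
for the shift map. The vector $v$ in \eqref{eq:balanced} is unique,
and it defines a continuous $S$-invariant function
$v\colon\Omega\to X$. This function is onto, as one sees by taking
$p_j=\floor{(j+1)v}-\floor{jv}$, with coordinatewise integer parts.
Let $p\colon\Omega\to\Z^2$ be the first symbol.

Since $\Omega$ is compact, metrizable and totally disconnected, we may
regard it as a subset of $(0,1/2)$. Extend $S$ to a continuous
self-map of $[0,1/2]$ and $v$ to a continuous map $[0,1/2]\to\R^2$.
Extend $p$ to a locally constant $\Z^2$-valued function on a compact
neighborhood $O\subset(0,1/2)$ of $\Omega$. Then define
\[
  \kappa(s):=\abs{v(S(s))-v(s)}+A\dist(s,\Omega),
\]
where $A\geq1$ is so large that $\kappa\geq3$ outside $\inter O$. Note
that $\kappa$ vanishes on $\Omega$.

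For $(s,t)\in D$ put $r:=\abs{4t-1}$ and $R:=\min\{3,3r+\kappa(s)\}$,
and define
\[
  F(s,t):=
  \begin{cases}
    p(s)+\big(S(s),(1-R)/4\big), & \text{if } 0\leq R\leq1;\\
    p(s)+\big((2-R)S(s),0\big), & \text{if } 1\leq R\leq2;\\
    \omega_{p(s)}(R), & \text{if } 2\leq R<3;\\
    q, & \text{if } R=3.
  \end{cases}
\]
This map is continuous and equals $q$ on $\partial D$. Extend it to
$D+\Z^2$ so that it commutes with integer translations, and put $F:=G$
elsewhere. Then $F$ is a lift of a continuous torus map homotopic to
the identity.

\subsection{The rotation set}

For $s\in\Omega$ we have $F(s,1/4)=p(s)+(S(s),1/4)$. By
\eqref{eq:balanced}, $\varphi_n(s,1/4)\to v(s)$. Hence
$X\subset\rho(F)$.

To prove the other inclusion, observe that $F$ maps each point of $D$
either into $\inter D+\Z^2$ or into $\Lambda$, and that $F=G$ on
$\Lambda$. So an orbit has at most three stages. It follows $G$, then
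it stays in $\inter D+\Z^2$ for consecutive times, and then it follows
$G$ forever.

Consider consecutive points $z_0,\ldots,z_m$ of the second stage. Let
$(s_j,t_j)\in D$ be their representatives modulo $\Z^2$, and put
$r_j:=\abs{4t_j-1}<1$. For $j<m$ we have $s_{j+1}=S(s_j)$ and
$r_{j+1}=3r_j+\kappa(s_j)$. It follows that
\begin{equation}
  \label{eq:kappa}
  \kappa(s_j)\leq r_{j+1}\leq3^{j+1-m},\quad\forall j<m.
\end{equation}
In particular $\abs{v(s_j)-v(s_0)}\leq2\cdot3^{j-m}$, so
\[
  \sum_{j<m}v(s_j)=m\,v(s_0)+O(1).
\]

Fix $N\geq1$. By \eqref{eq:balanced} and continuity,
$\abs{\sum_{i<N}(p-v)(S^i(s))}\leq3$ whenever $s$ is close enough to
$\Omega$. By \eqref{eq:kappa}, this applies to $s=s_j$ as soon as
$m-j$ exceeds a constant depending only on $N$. Since $N$ is
arbitrary, we get
\[
  z_m-z_0=\sum_{j<m}p(s_j)+O(1)=m\,v(s_0)+o(m),
\]
uniformly over all such pieces of orbits. By \eqref{eq:kappa} again,
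$\dist(v(s_0),X)\to0$ uniformly as $m\to\infty$.

Therefore the displacement along any piece of orbit of length $n$ has
the form $(n-m)b+mw+o(n)$, with $0\leq m\leq n$, $w\in X$ and a
uniform error term. Since $X$ is star-shaped with center $b$, this
gives $\rho(F)\subset X$, and Theorem B is proved.

\section{Proof of Theorem C}
\label{sec:C}

We return to the assumption of \S\ref{sec:standing}. By Theorem A,
every non-degenerate segment contained in $\rho$ lies on a line
through $b$, since otherwise $\rho$ would contain a triangle. Put
\[
  \lambda(x):=\frac{\langle x-b,v-b\rangle}{\abs{v-b}},
  \quad\forall x\in\R^2.
\]

Let $\varepsilon>0$ be small. The rays from $b$ which meet $\rho$ only
at distance less than $\varepsilon$ from $b$ are dense, since
otherwise $\rho$ would contain a circular sector. So we can take a
closed cone $\Sigma$ with vertex $b$ and angle less than
$\varepsilon$, which is bounded by two such rays and contains $v$ in
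its interior. Define
\[
  \chi(x):=
  \begin{cases}
    \max\{\lambda(x)-\varepsilon,0\}, & \text{if } x\in\Sigma;\\
    0, & \text{otherwise.}
  \end{cases}
\]
This function is continuous on a neighborhood of $\rho$. We claim
that, for every large $m$,
\begin{equation}
  \label{eq:convex}
  \chi\circ\varphi_{2m}\leq
  \tfrac12\big(\chi\circ\varphi_m+\chi\circ\varphi_m\circ F^m\big).
\end{equation}

Suppose that \eqref{eq:convex} fails at points $z_k$, for integers
$m_k\to\infty$. We may assume that $\varphi_{m_k}(z_k)\to x$ and
$\varphi_{m_k}(F^{m_k}(z_k))\to x'$. The left side of
\eqref{eq:convex} is positive along this sequence, so the midpoint $y$
of $x$ and $x'$ satisfies $y\in\rho\cap\Sigma$ and
$\lambda(y)\geq\varepsilon$. Thus $y\in\inter\Sigma$. By
Corollary~\ref{cor:slopes} we have $[x,x']\subset\rho$, so $x$ and
$x'$ lie on the line through $b$ and $y$. Every point of this line
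either belongs to $\inter\Sigma$ or satisfies $\lambda<\varepsilon$.
Hence, on a neighborhood of the line, $\chi$ coincides with the convex
function $\max\{\lambda-\varepsilon,0\}$. So \eqref{eq:convex} holds
at $z_k$ for large $k$. This contradiction proves the claim.

Write $v=\lim\varphi_{N_k}(z_k)$, with $N_k\to\infty$. We may assume
that the measures $N_k^{-1}\sum_{i<N_k}\delta_{f^i(\pi(z_k))}$
converge to an $f$-invariant probability measure $\mu$. This measure
does not depend on $\varepsilon$.

Fix a large integer $M$. For large $k$ we can write $N_k=2^jm+r$, with
$M\leq m<2M$ and $0\leq r<2^j$. Along a subsequence, $m$ is constant.
Put $n:=2^jm$, so that $1\leq N_k/n\leq1+1/M$. Iterating
\eqref{eq:convex} and averaging over $m$ consecutive starting points,
we get
\[
  \frac1m\sum_{i<m}\chi\circ\varphi_n\big(F^i(z_k)\big)
  \leq\frac1n\sum_{i<n}\chi\circ\varphi_m\big(F^i(z_k)\big).
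\]
The vectors $\varphi_n(F^i(z_k))$ on the left are within $2L/M+o(1)$
of $v$, as $k\to\infty$. Since $\chi\geq0$ and $\chi\circ\varphi_m$ is
continuous, the upper limit of the right side is at most
$(1+1/M)\int\chi\circ\varphi_m\,d\mu$. Letting $M\to\infty$, we obtain
\[
  \limsup_{m\to\infty}\int\chi\circ\varphi_m\,d\mu
  \geq\chi(v)=\lambda(v)-\varepsilon.
\]

By Birkhoff's ergodic theorem, $\varphi_m$ converges $\mu$-almost
everywhere to a function $\varphi_\infty$ with values in $\rho$. So
$\int\chi\circ\varphi_\infty\,d\mu\geq\lambda(v)-\varepsilon$. As
$\varepsilon\to0$, the restriction of $\chi$ to $\rho$ converges
pointwise to $\lambda$ on $[b,v]$ and to zero elsewhere. By dominated
convergence,
\[
  \int_{\{\varphi_\infty\in[b,v]\}}\lambda\circ\varphi_\infty\,d\mu
  \geq\lambda(v).
\]
On $[b,v]$ we have $\lambda\leq\lambda(v)$, with equality only at $v$,
and $\lambda(v)>0$. Hence $\varphi_\infty=v$ almost everywhere. So
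almost every ergodic component of $\mu$ has rotation vector $v$, and
Theorem C is proved.

\end{document}
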